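\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\bf 3+1-dimensional gravity coupled to a dust shell: global phase space variables and exact quantum dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a spherical dust shell in 3+1-dimensional Einstein gravity, with flat space or a Schwarzschild black hole inside it. We show that the constraint surface of the reduced Einstein action embeds in the cotangent bundle of $AdS^2$. The embedding covers all Kruskal regions, and the flow extends analytically through the central singularity. The areal radius is linear in the $sl(2,\mathbb R)$ generators, and so is the Hamiltonian constraint. The Casimir function measures the difference of the outer and inner horizon areas. In these variables the quantum constraint is self-adjoint for every rest mass, with no boundary condition at the singularity. We find the physical Hilbert space, the exact mass spectrum, the transition amplitudes between radii, and the probability that an unbound shell bounces.
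\end{abstract}

\section{Introduction}

Whether quantization removes the singularities of General Relativity is an old question. It can be posed precisely in models with finitely many degrees of freedom. A self-gravitating dust shell \cite{israel} is among the simplest of these that form a black hole. Its canonical description is nevertheless complicated, because the natural variables \cite{kuchar} break down at the horizons and split the phase space into sectors.

In 2+1 dimensions Andrianov, Elmahalawy and Starodubtsev \cite{aes} joined the sectors into an $AdS^2$ momentum space and quantized on it, following the treatment of a point particle in \cite{mw}. Later work added transition amplitudes between radii \cite{aes2} and a negative cosmological constant \cite{aes3,als}. The construction relies on the solvability of the many-body problem in 2+1 gravity. Its extension to 3+1 dimensions was posed in \cite{aes} as the main open question.

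Several approaches exist in 3+1 dimensions. One may fit a Hamiltonian to the radial equation of motion, and the result then depends on the choice of time. With the interior time, stationary states require a rest mass below the Planck scale \cite{hkk,vaz}. In the proper time theory of \cite{vaz} they require a rest mass above it. Other proper time models lead to difference equations solved by Meixner polynomials \cite{berezin,dc}. For a null shell a unitary bounce was obtained in \cite{hk}.

The closest works start from the Einstein action. H\'aj\'\i\v cek \cite{hajicek} assembled the sectors of a massive shell into one symplectic manifold by means of Kruskal coordinates. His chart stops at the singularity, and the quantization of its complicated constraint was left open. Berezin, Boyarsky and Neronov \cite{bbn,bbn2,neronov} quantized the same system by a difference equation on a Riemann surface. They inferred two quantization conditions from the branching of approximate or asymptotic solutions. To our knowledge, no physical Hilbert space with exact states has been constructed for this system.

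Here we construct one, and we answer the question of \cite{aes}. The main observation is that the Liouville form of the shell is, up to an exact term, the canonical form on $T^*AdS^2$.

In section 2 we recall the reduced action and fix the constraint surface.

In section 3 we embed this surface in $T^*AdS^2$ by the explicit formulas (\ref{gmap}). The constraint takes the linear form (\ref{C}), and its flow is complete.

In section 4 we quantize. We obtain the physical Hilbert space (\ref{Hphys}), the bound spectrum (\ref{levels}), the wave functions (\ref{hyper}) and the bounce probability (\ref{prob}). Formula (\ref{levels}) is the first of the two conditions of \cite{bbn}. Here it is an exact spectral statement, and there is no second condition.

Finally, we discuss in what sense the singularity is resolved and which features of the 2+1 theory survive. We use units $G=\hbar=c=1$.

\section{Canonical description of the shell in 3+1 dimensions}

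\subsection{Equations of motion and the constraint surface}

The shell has rest mass $M>0$ and areal radius $R$. The Schwarzschild masses outside and inside are $m$ and $m_0$, with $m>m_0\ge0$. We write
\begin{equation}
E=m-m_0,\qquad \bar m=m+m_0,\qquad \bar M=\sqrt{M^2+4mm_0},
\end{equation}
so that $\bar m^2-\bar M^2=E^2-M^2$. Put $F=1-2m/R$ and $F_0=1-2m_0/R$. Let $T$ and $T_0$ be the two Killing times, and let a dot denote the derivative with respect to the proper time $\tau$. The quantities $\beta=F\dot T$ and $\beta_0=F_0\dot T_0$ obey the Israel equations \cite{israel}
\begin{equation}\label{israel}
\beta^2-\dot R^2=F,\qquad \beta_0^2-\dot R^2=F_0,\qquad \beta_0-\beta=M/R .
\end{equation}
Equivalently,
\begin{gather}
\beta=\frac EM-\frac M{2R},\qquad \beta_0=\frac EM+\frac M{2R},\label{beta}\\
M^2R^2\dot R^2=(E^2-M^2)R^2+\bar mM^2R+\tfrac14M^4 .\label{radial}
\end{gather}

Outside the shell we use Kruskal coordinates, with $UV=(1-R/2m)e^{R/2m}$ and $|V/U|=e^{T/2m}$. A future-directed unit velocity has $\dot U,\dot V>0$ and $\dot U\dot V=Re^{R/2m}/32m^3$. In all four regions
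\begin{equation}\label{kruskal}
\beta+\dot R=-\frac{8m^2}{R}e^{-R/2m}U\dot V,\qquad
\beta-\dot R=\frac{8m^2}{R}e^{-R/2m}V\dot U .
\end{equation}

The inner mass is conserved. We fix it and divide by translations of $T_0$. The constraint surface $\Sigma$ is then the set of data $(m,U,V,\dot V)$ for which $\beta$ has the value (\ref{beta}).

Let $\Sigma_0$ be the set of triples $(m,R,\dot R)$ with $m>m_0$ and $R>0$ that obey (\ref{radial}). It is a smooth surface, since $\partial_m(\beta^2-F)=2\beta_0/M>0$. A point of $\Sigma_0$ and a value $\dot V>0$ determine $\dot U$, and then $U$ and $V$ through (\ref{kruskal}). Hence $\Sigma$ is a principal $\mathbb R$-bundle over $\Sigma_0$, whose fibres are the orbits of the outer Killing flow.

\subsection{Kucha\v r variables}

We use the following result of \cite{bbn,hajicek}. After the Kucha\v r transformation and the solution of the bulk constraints, the Liouville form of the Einstein--dust action on $\Sigma$ is, away from the horizons and up to exact terms,
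\begin{equation}\label{theta}
\theta=P_R\,dR-m\,dT,\qquad
P_R=\frac R2\ln\left|\frac{(\beta+\dot R)(\beta_0-\dot R)}{(\beta-\dot R)(\beta_0+\dot R)}\right| .
\end{equation}

This form can be checked directly. At fixed $R$ we have $\partial_m\beta=\partial_m\beta_0=1/M$ and $\dot R\,\partial_m\dot R=\beta_0/M$. Therefore
\[
\frac{\partial P_R}{\partial m}=\frac{R(\beta\beta_0-\dot R^2-F)}{M\dot RF}=\frac{\beta}{F\dot R}=\frac{dT}{dR}.
\]
So the shell trajectories lie in the kernel of $d\theta$, and $m$ generates translations of $T$. On a three-dimensional manifold these two properties determine the two-form.

Both $P_R$ and $T$ diverge at horizons. In the next section we replace them by regular variables, keeping $\Sigma$ and $d\theta$ unchanged.

\section{Anti-de Sitter momentum space in 3+1 dimensions}

\subsection{Transformation of the Liouville form}

Introduce on $\Sigma$ the functions
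\begin{equation}\label{YW}
W=\frac{MR\dot R}{\bar M},\qquad Y_0=\frac{\bar mR+M^2/2}{\bar M},\qquad Y=Y_0-\bar M .
\end{equation}
Equation (\ref{radial}) is equivalent to either of the relations
\begin{equation}\label{hyp}
Y_0^2-W^2=R^2,\qquad Y^2-W^2=(R-2m)(R-2m_0).
\end{equation}
Since $Y_0>0$, there is an analytic function $\varphi$ on $\Sigma$ with $Y_0\pm W=Re^{\pm\varphi}$.

By (\ref{israel}), (\ref{beta}) and (\ref{hyp}), the products $(Y\pm W)(Y_0\mp W)$ and $R^2(\beta\pm\dot R)(\beta_0\mp\dot R)$ both equal $R^2-\bar mR-M^2/2\pm MR\dot R$. Thus
\begin{equation}\label{factor}
Y\pm W=Re^{\pm\varphi}(\beta\pm\dot R)(\beta_0\mp\dot R),
\end{equation}
and consequently
\begin{equation}
\eta\equiv\frac12\ln\left|\frac{Y+W}{Y-W}\right|=\varphi+\frac{P_R}{R}.
\end{equation}

From (\ref{hyp}) we obtain
\[
R^2d\varphi=Y_0\,dW-W\,dY_0,\qquad (R-2m)(R-2m_0)\,d\eta=Y\,dW-W\,dY .
\]
The difference of the right-hand sides is $\bar M\,dW-W\,d\bar M$. Writing $\simeq$ for equality up to an exact form, we find
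\begin{equation}
P_R\,dR\simeq-\tfrac12R^2(d\eta-d\varphi)\simeq-(\bar mR-2mm_0)\,d\eta-W\,d\bar M .
\end{equation}
The coefficient of $d\eta$ was quadratic in $R$ and has become linear. This is the step that makes the model solvable.

Now define
\begin{equation}\label{jdef}
j=m^2-m_0^2=\bar mE,\qquad J_2=\bar m(R-\bar m),\qquad \zeta=\frac{m_0W}{2m\bar M}.
\end{equation}
We have $\bar mR-2mm_0=J_2+j+2m_0^2$, as well as $d\bar M=2m_0\,dm/\bar M$ and $dj=2m\,dm$. It follows that
\begin{equation}\label{theta2}
\theta\simeq-J_2\,d\eta-j\,d\sigma,\qquad \sigma=\eta+\frac T{2m}-2\zeta .
\end{equation}

\subsection{Global variables}

The singular functions $\eta$ and $\sigma$ turn out to be Euler angles of a regular group element. With $B=\sqrt{m/E}\,e^{-R/4m}$, set
\begin{equation}\label{gmap}
g=\begin{pmatrix}a_+&b_+\\ b_-&a_-\end{pmatrix},\qquad
\begin{aligned}
a_+&=4mBe^{\varphi-\zeta}(\beta_0-\dot R)\dot V,& b_+&=-Be^{\zeta}U,\\
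a_-&=4mBe^{\zeta-\varphi}(\beta_0+\dot R)\dot U,& b_-&=Be^{-\zeta}V .
\end{aligned}
\end{equation}
The entries are analytic on all of $\Sigma$, including the horizons and their intersections. They satisfy
\begin{equation}\label{prod}
a_+a_-=\frac{R-2m_0}{2E},\qquad b_+b_-=\frac{R-2m}{2E},
\end{equation}
so $\det g=1$. The pattern (\ref{prod}) is familiar from Witten's two-dimensional black hole \cite{witten}, where the entries of an $SL(2,\mathbb R)$ matrix serve as Kruskal coordinates. Identifying $g$ with $-g$, we have a map
\[
\Sigma\longrightarrow\mathcal P=PSL(2,\mathbb R)\times\mathbb R_+\ni(g,j).
\]

On $\mathcal P$ define
\begin{equation}\label{J}
J_2=j(a_+a_-+b_+b_-),\qquad J_\pm=J_0\pm J_1=2j\,a_\pm b_\pm .
\end{equation}
These functions obey $J_2^2+J_1^2-J_0^2=j^2$. On $\Sigma$ the first agrees with (\ref{jdef}), while (\ref{kruskal}) and (\ref{factor}) give
\begin{equation}\label{JY}
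J_\pm=\bar m(Y\pm W).
\end{equation}
From (\ref{theta2}), (\ref{gmap}) and (\ref{JY}) we read off
\begin{equation}\label{angles}
e^{\sigma-\eta}=|b_-/b_+|,\qquad e^{\sigma+\eta}=|a_+/a_-| .
\end{equation}

Choose the basis
\[
\gamma_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\gamma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Since $J_2+j=2ja_+a_-$ and $J_2-j=2jb_+b_-$, the form (\ref{theta2}) equals
\begin{align}
\Theta&=-\tfrac12(J_2+j)\,d(\eta+\sigma)-\tfrac12(J_2-j)\,d(\eta-\sigma)\nonumber\\
&=-j\,(a_-da_+-a_+da_-+b_-db_+-b_+db_-)=-j\Tr(\gamma_2\,g^{-1}dg).\label{Theta}
\end{align}
The last expression is analytic on the whole of $\mathcal P$.

To exhibit the momentum space, let $\langle X,X'\rangle=\frac12\Tr XX'$ and put
\begin{equation}
p=g\gamma_1g^{-1},\qquad \xi=j\,g\gamma_0g^{-1}.
\end{equation}
Then $\langle p,p\rangle=1$, so $p$ lies on the one-sheeted hyperboloid $AdS^2$. Also $\langle\xi,p\rangle=0$ and $\langle\xi,\xi\rangle=-j^2$. The relation $[\gamma_1,\gamma_0]=-2\gamma_2$ gives
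\begin{equation}
\Theta=\langle\xi,dp\rangle .
\end{equation}

The group $PSL(2,\mathbb R)=SO_0(2,1)$ acts simply transitively on the pairs $(p,\xi/j)$ with $\xi$ in one half of the cone $\langle\xi,\xi\rangle<0$. The antipodal map $(p,\xi)\to(-p,-\xi)$ exchanges the two halves. Thus $\mathcal P$ is an open subset of $T^*AdS^2$ with its canonical symplectic form. It is also the whole region $\langle\xi,\xi\rangle<0$ in the cotangent bundle of $AdS^2/\pm$.

\subsection{Poisson brackets and the constraint}

Since
\[
j\,g\gamma_2g^{-1}=J_2\gamma_2-J_1\gamma_1-J_0\gamma_0,
\]
the $J_a$ generate the Lorentz transformations of $p$. From $d\Theta=d\eta\wedge dJ_2+d\sigma\wedge dj$ we get
\begin{equation}\label{brackets}
\{J_2,J_\pm\}=\pm J_\pm,\qquad\{J_+,J_-\}=-2J_2,\qquad\{j,J_a\}=0 .
\end{equation}
We regard $m=\sqrt{m_0^2+j}$ and $R=\bar m+J_2/\bar m$ as functions on $\mathcal P$. The quantities $E$, $\bar m$ and $\bar M$ are then functions of the Casimir alone.

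By (\ref{YW}), the relation $J_0=\bar mY$ reads
\begin{equation}\label{C}
C\equiv\bar MJ_0-\bar mJ_2-\lambda=0,\qquad \lambda=\bar m\left(E^2-\tfrac12M^2\right).
\end{equation}
This is the Hamiltonian constraint.

Conversely, take any $(J_a)$ with $j>0$, $C=0$ and $R>0$. Define $\dot R$ by $J_1=\bar mW$. Then $J_+J_-=J_2^2-j^2$ is the second equation of (\ref{hyp}), which is (\ref{radial}). Hence $\Sigma_0$ is mapped diffeomorphically onto the set of such $(J_a)$.

The fibres of $\mathcal P$ over $(J_a)$ are the orbits $g\,e^{u\gamma_2}$, $u\in\mathbb R$. By (\ref{gmap}), the Killing translation $T\to T+4mu$ acts exactly as $g\to g\,e^{u\gamma_2}$. An equivariant map of principal bundles that covers a diffeomorphism is a diffeomorphism. So $\Sigma$ is identified with the set $\{C=0,\ R>0\}$.

Let $t$ be the parameter of the flow of $C$. Along it $j$ is constant, and the $J_a$ obey linear equations with constant coefficients. The motion along the fibres is given by a quadrature of a smooth function of $j$ and $J_a(t)$. The flow therefore exists for all $t$.

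On $C=0$ the brackets give
\begin{equation}\label{flow}
\frac{dR}{dt}=\frac{\bar M}{\bar m}J_1,\qquad \frac{d^2R}{dt^2}=(E^2-M^2)R+\tfrac12\bar mM^2,
\end{equation}
together with
\begin{equation}\label{flow2}
\left(\frac{dR}{dt}\right)^2=\left[(\bar m+\bar M)R+\tfrac12M^2\right]\left[(\bar m-\bar M)R+\tfrac12M^2\right].
\end{equation}
The roots of (\ref{flow2}) are simple, so the flow has no fixed points on $C=0$, and this hypersurface is smooth. For $R>0$ we have $d\tau=MR\,dt$, which makes $t$ the analogue of Sundman's regularizing time in the Kepler problem.

We have proved the following. \emph{The map (\ref{gmap}) identifies $(\Sigma,d\theta)$ with the part $R>0$ of the smooth hypersurface $C=0$ in $\mathcal P\subset T^*AdS^2$. The flow of $C$ is analytic and complete.}

The shell crosses $R=0$ transversally and turns back at
\[
R_{\min}=-\frac{M^2}{2(\bar m+\bar M)}.
\]
By (\ref{prod}) and (\ref{angles}), the Killing time $T$ is analytic at this crossing too. For $E<M$ the radius oscillates. For $E>M$ there are two branches: one comes from $R=+\infty$ and returns there, and the other stays at negative $R$. Continuations of test particle motion beyond the Schwarzschild singularity were considered earlier in \cite{psh,abj}.

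\section{Quantization}

\subsection{Quantum kinematics}

As in \cite{aes,mw}, states are functions on momentum space, and the $J_a$ act as Killing vector fields. Write
\[
p=\cosh\chi\,(\gamma_1\cos\rho+\gamma_2\sin\rho)+\gamma_0\sinh\chi .
\]
The invariant measure is $\cosh\chi\,d\rho\,d\chi$, and the Casimir is the Laplace--Beltrami operator
\begin{equation}\label{cas}
\hat j^2=J_2^2+J_1^2-J_0^2=-\frac1{\cosh\chi}\,\partial_\chi\cosh\chi\,\partial_\chi+\frac1{\cosh^2\chi}\,\partial_\rho^2 .
\end{equation}

We use the known decomposition of $L^2(AdS^2)$ \cite{strichartz}. It consists of discrete series, on which $\hat j^2\le0$, and two copies of $\int_0^\infty ds\,\mathcal H_s$. Here $\mathcal H_s$ is the principal series representation of $PSL(2,\mathbb R)$ with $\hat j^2=s^2+\frac14$. One copy is even under $p\to-p$, and the other is odd.

The phase space $\mathcal P$ is the region $j^2>0$ over $AdS^2/\pm$. Accordingly we keep the even functions in the positive spectral subspace of $\hat j^2$. Using $m$ as the spectral parameter,
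\begin{equation}
\mathcal H_{\rm kin}=\int_{m_*}^\infty dm\,\mathcal H_{s},\qquad s=\sqrt{(m^2-m_0^2)^2-\tfrac14},\qquad m_*=\sqrt{m_0^2+\tfrac12}.
\end{equation}

The spectrum of $\hat j$ is continuous and separated from zero. The horizon areas differ by $16\pi j$, so
\begin{equation}\label{gap}
A_{\rm out}-A_{\rm in}\ge8\pi
\end{equation}
in Planck units. This is the value that Bekenstein proposed for the minimal increase of horizon area \cite{bek}. Here it is a consequence of the ordering (\ref{cas}).

We realize $\mathcal H_s$ as $L^2(\mathbb R,dx)$. Its elements are densities $f(x)|dx|^\Delta$ on the projective line, with $\Delta=\frac12+is$, and
\begin{equation}\label{gens}
J_+=-i\partial_x,\qquad J_2=-i(x\partial_x+\Delta),\qquad J_-=-i(x^2\partial_x+2\Delta x).
\end{equation}
The Mellin transform
\begin{equation}\label{mellin}
\psi_\epsilon(k)=\frac1{\sqrt{2\pi}}\int_0^\infty x^{\Delta-1-ik}f(\epsilon x)\,dx,\qquad\epsilon=\pm,
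\end{equation}
is unitary and turns $J_2$ into multiplication by $k$. This is the standard hyperbolic basis \cite{mukunda}. For us it is the radius representation, with $R=\bar m+k/\bar m$. At each $m$ the spectrum of the radius is thus the real line, with multiplicity two.

\subsection{Physical states}

Since $m$ commutes with all $J_a$, the constraint (\ref{C}) has no ordering ambiguity. In each $\mathcal H_s$,
\begin{equation}\label{Cq}
\hat C=-i(h\partial_x+\Delta h')-\lambda,\qquad h(x)=\tfrac12\bar M(1+x^2)-\bar mx .
\end{equation}
Up to the constant $\lambda$, this is the generator of a one-parameter subgroup in a unitary representation. It is therefore essentially self-adjoint on smooth densities. The direct integral of these operators is self-adjoint on $\mathcal H_{\rm kin}$, for every $M>0$.

On an arc of the projective line where $h\neq0$, put
\begin{equation}\label{straight}
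y=\int\frac{dx}{h},\qquad\tilde f=|h|^\Delta f .
\end{equation}
This map is unitary. The subgroup acts by translations of $y$, so $\hat C=-i\partial_y-\lambda$. We write
\begin{equation}
\kappa=\sqrt{|E^2-M^2|},\qquad\nu=\lambda/\kappa .
\end{equation}

We define the physical scalar product by the spectral form of group averaging \cite{marolf},
\begin{equation}\label{phys}
\langle\Phi,\Psi\rangle_{\rm phys}=\lim_{r\to0}\frac1{2r}\left\langle\Phi,\mathbf 1_{[-r,r]}(\hat C)\Psi\right\rangle .
\end{equation}
Here $\Phi$ and $\Psi$ are smooth families of smooth densities, with compact support in $m>m_*$ avoiding $E=M$.

\medskip\noindent\emph{Bound motion, $E<M$.} The function $h$ has no real zeros, and $\int_{-\infty}^\infty dx/h=2\pi/\kappa$. So $y$ is a coordinate on a circle of this length. The eigenvalues of $\hat C$ in $\mathcal H_s$ are $\kappa(n-\nu)$ with $n\in\mathbb Z$, and they are simple. The constraint can be satisfied if and only if
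\begin{equation}\label{levels}
\nu=\frac{(m+m_0)(2E^2-M^2)}{2\sqrt{M^2-E^2}}=n,\qquad n\in\mathbb Z .
\end{equation}
The normalized solution is
\begin{equation}\label{fn}
f_n=\sqrt{\kappa/2\pi}\;h^{-\Delta}e^{in\kappa y}.
\end{equation}

To count the roots of (\ref{levels}), we compute
\[
2\kappa^3\frac{d\nu}{dm}=-4E^4+6E^2M^2-M^4+2m_0E(3M^2-2E^2).
\]
The right-hand side starts at $-M^4$, increases for $0<E<M/\sqrt2$, and is positive for $M/\sqrt2\le E\le M$. Thus $\nu$ falls from $-m_0M$ to a single minimum and then grows to $+\infty$. Every $n\ge0$ has exactly one root, and finitely many negative $n$ have one or two. The roots with $m>m_*$ are the levels.

At fixed $m$ we have $\partial\nu/\partial M=-\bar mM^3/2\kappa^3<0$, so the minimum of $\nu$ decreases strictly with $M$. It is an integer only for countably many $M$, which we exclude when using (\ref{phys}). All roots are then simple. On the support of a test state only finitely many $n$ contribute for small $r$. The bound part of (\ref{phys}) is therefore
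\begin{equation}
\sum_{\rm levels}\frac{\overline{(f_n,\Phi)}\,(f_n,\Psi)}{\kappa\,|d\nu/dm|},
\end{equation}
where $(\cdot\,,\cdot)$ is the product in $\mathcal H_s$. Each level carries exactly one state.

As a check, for large $n$ equation (\ref{levels}) gives
\[
E=M-\frac{M\,(Mm_0+M^2/2)^2}{2n^2}+O(n^{-4}).
\]
This is the Balmer series for the Newtonian potential of the shell, including its self-energy.

For $m_0=0$, equation (\ref{levels}) is equation (74) of \cite{bbn}, found there in a large black hole approximation. For the case with an inner mass see \cite{bbn2,neronov}. The second condition of \cite{bbn} quantizes $M^2-m^2$ as well, and so restricts the rest mass. It does not arise here. Our operator and theirs are different quantizations of the same constraint surface.

\medskip\noindent\emph{Unbound motion, $E>M$.} Now $h$ has two simple positive zeros. They cut the projective line into two arcs $I_1$ and $I_2$, and $y$ runs over $\mathbb R$ on each. The spectrum of $\hat C$ in $\mathcal H_s$ is $\mathbb R$, with multiplicity two. The solutions of the constraint are
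\begin{equation}\label{falpha}
f_\alpha=\frac1{\sqrt{2\pi}}\,\mathbf 1_{I_\alpha}|h|^{-\Delta}e^{i\lambda y},\qquad\alpha=1,2 .
\end{equation}

For a test state, $\tilde f$ decays as $e^{-\kappa|y|/2}$, uniformly on the support in $m$. Its Fourier transform in $y$ is thus jointly continuous in $m$ and in the frequency. The unbound part of (\ref{phys}) is therefore
\begin{equation}
\sum_{\alpha=1,2}\int dm\,\overline{(f_\alpha,\Phi)}\,(f_\alpha,\Psi).
\end{equation}
Test states supported inside a single arc give arbitrary smooth compactly supported coefficients $(f_\alpha,\Psi)$.

Dividing by null vectors and completing, we arrive at the physical Hilbert space
\begin{equation}\label{Hphys}
\mathcal H_{\rm phys}=\ell^2(\text{levels})\ \oplus\ L^2\big((m_c,\infty),dm\big)\otimes\mathbb C^2,\qquad m_c=\max(m_*,m_0+M).
\end{equation}
\emph{The mass acts on (\ref{Hphys}) by multiplication. It is self-adjoint and bounded below by $m_*$, and it generates unitary evolution in the asymptotic time. Its spectrum consists of the simple eigenvalues (\ref{levels}) and a doubly degenerate continuum above $m_c$.}

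\subsection{Transition amplitudes}

As in \cite{aes2}, we consider transition amplitudes between radii. At a given mass we define them as the kernel of the constraint solutions in the representation (\ref{mellin}):
\begin{equation}\label{amp}
\mathcal A_m(R,\epsilon;R',\epsilon')=\bar m\sum\psi_\epsilon(k)\,\overline{\psi_{\epsilon'}(k')} .
\end{equation}
The sum runs over the transforms of the solutions (\ref{fn}) or (\ref{falpha}). The factor $\bar m$ is $dk/dR$.

Substitute $x=e^u$ in (\ref{mellin}), and use $h(\epsilon e^u)=e^u(\bar M\cosh u-\epsilon\bar m)$. For each solution this gives
\begin{equation}
|\psi_\epsilon(k)|\le{\rm const}\int_{-\infty}^\infty\frac{e^{u\,{\rm Im}\,k}\,du}{|\bar M\cosh u-\epsilon\bar m|^{1/2}} .
\end{equation}
For $E\ne M$ the zeros of $\bar M\cosh u-\epsilon\bar m$ are simple or absent. The integral therefore converges locally uniformly in the strip $|{\rm Im}\,k|<\frac12$.

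Hence \emph{the amplitudes (\ref{amp}) are bounded and real-analytic in both radii on the whole real line, including the horizons and $R=0$.}

For bound states the transform can be written in closed form. Let $\cos\vartheta=\bar m/\bar M$, with $0<\vartheta<\pi/2$, and choose $y(0)=0$. Then
\[
h=\tfrac12\bar M(1-xe^{i\vartheta})(1-xe^{-i\vartheta}),\qquad e^{i\kappa y}=\frac{1-xe^{-i\vartheta}}{1-xe^{i\vartheta}} .
\]
Put $\vartheta_-=\vartheta$ and $\vartheta_+=\vartheta-\pi$. Euler's integral (\cite{gr}, 3.197.1) yields
\begin{multline}\label{hyper}
\psi_\epsilon(k)=\frac{\sqrt\kappa}{2\pi}\left(\frac2{\bar M}\right)^{\Delta}e^{-i\vartheta_\epsilon(\Delta-ik)}\,
\frac{\Gamma(\Delta-ik)\,\Gamma(\Delta+ik)}{\Gamma(2\Delta)}\\
\times{}_2F_1\!\left(\Delta-n,\ \Delta-ik;\ 2\Delta;\ 1-e^{-2i\vartheta_\epsilon}\right).
\end{multline}
The hypergeometric function is continued along real $\vartheta_\epsilon$ from $\vartheta_\epsilon=0$. The amplitude to or from the singularity is obtained by setting $k=-\bar m^2$.

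\subsection{Bounce probability}

For $E>M$ the two classical branches of (\ref{flow2}) are connected by tunnelling. To compute its probability, introduce
\[
J_2'=\frac{\bar mJ_2-\bar MJ_0}{\kappa},\qquad J_0'=\frac{\bar mJ_0-\bar MJ_2}{\kappa},\qquad J_1'=J_1 .
\]
This is a boost, so the primed generators are unitarily equivalent to the unprimed ones. We have $\hat C=-\kappa(J_2'+\nu)$ and
\begin{equation}\label{heis}
e^{it\hat C}J_2\,e^{-it\hat C}=\frac{\bar m}{\kappa}J_2'+\frac{\bar M}{2\kappa}\left(e^{\kappa t}J_+'+e^{-\kappa t}J_-'\right).
\end{equation}

Fix any radius $R_1$. By (\ref{heis}), the operator $e^{-\kappa|t|}(R(t)-R_1)$ tends to a positive multiple of $J_\pm'$ as $t\to\pm\infty$. The convergence holds on smooth densities, which form a common core, so it implies strong resolvent convergence. Spectral projectors then converge strongly at every point that is not an eigenvalue of the limit (\cite{kato}, Ch.~VIII, \S1). Zero is not an eigenvalue of $J_\pm'$. Consequently the projector on $R(t)>R_1$ tends strongly to
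\[
\Pi_\pm=\mathbf 1_{(0,\infty)}(J_\pm'),\qquad t\to\pm\infty .
\]
Thus $\Pi_-$ selects shells arriving from $R=+\infty$, and $\Pi_+$ selects shells leaving to $R=+\infty$. Both commute with $\hat C$, because the flow only rescales $J'_\pm$.

We compute them in the realization (\ref{gens}), now used for the primed generators. The range of $\Pi_+$ is the Hardy space of the upper half-plane. Its rational elements are dense in it. For these, rotating the contour in (\ref{mellin}) through the angle $\pi$ gives
\[
\psi_-(k)=-ie^{-\pi(k-s)}\psi_+(k).
\]
For the lower half-plane the factor is $ie^{\pi(k-s)}$, which defines the orthogonal line in $\mathbb C^2$. The two Hardy spaces together span $L^2$. So at each $k$ the operator $\Pi_+$ projects on the unit vector
\begin{equation}
v_+=\frac{\left(e^{\pi(k-s)/2},\ -ie^{-\pi(k-s)/2}\right)}{\sqrt{2\cosh\pi(k-s)}} .
\end{equation}

The unitary inversion $f(x)\to|x|^{-2\Delta}f(-1/x)$ exchanges $J_+'$ and $J_-'$. It acts as $\psi_\epsilon(k)\to\psi_{-\epsilon}(-k)$. Hence $\Pi_-$ projects on
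\begin{equation}
v_-=\frac{\left(-ie^{\pi(k+s)/2},\ e^{-\pi(k+s)/2}\right)}{\sqrt{2\cosh\pi(k+s)}} .
\end{equation}
The overlap of the two vectors is
\[
v_+^\dagger v_-=\frac{-i\sinh\pi k}{\sqrt{\cosh\pi(k-s)\cosh\pi(k+s)}} .
\]

Both projectors are continuous in $k$. They therefore act on the physical fibre $\mathbb C^2$ in (\ref{Hphys}), which is the fibre $k=-\nu$. We conclude that \emph{a shell coming from infinity with energy $E>M$ returns to $R=+\infty$ with probability}
\begin{equation}\label{prob}
w=\frac{\sinh^2\pi\nu}{\sinh^2\pi\nu+\cosh^2\pi s},\qquad \nu=\frac{(m+m_0)(2E^2-M^2)}{2\sqrt{E^2-M^2}} .
\end{equation}
With probability $1-w$ it tunnels to $R=-\infty$.

To estimate this loss, note that $\nu=\bar m(E^2+\kappa^2)/2\kappa$ and $s<j=\bar mE$. Therefore
\[
\nu-s>\frac{\bar m(E-\kappa)^2}{2\kappa}\ge\frac{\bar mM^4}{8E^3}.
\]
Since $1-w\le\cosh^2\pi s/\cosh^2\pi\nu$, we obtain
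\begin{equation}\label{leak}
1-w\le4\exp\left(-\frac{\pi(m+m_0)M^4}{4E^3}\right).
\end{equation}
A shell much heavier than the Planck mass, with $E$ comparable to $M$, thus bounces with probability exponentially close to one.

\section{Conclusion}

The $AdS^2$ momentum space and the non-commuting coordinates of \cite{aes} exist in 3+1 dimensions. They follow from the reduced Einstein action with the Newtonian interaction and an inner black hole included. The resulting quantum theory is solved exactly, with no upper or lower bound on the rest mass.

One feature changes. In \cite{aes} the Laplacian on momentum space is read as the squared radius of the shell. Here it is the square of the horizon area difference, divided by $(16\pi)^2$. The gap therefore appears in (\ref{gap}), while the radius has a continuous spectrum.

The singularity is resolved in the following sense. The classical flow is complete, the quantum constraint needs no boundary condition, and the amplitudes are finite and analytic at $R=0$. We do not claim that the curvature is bounded. The continuation passes through negative $R$, and the physical meaning of that region is not settled by our analysis.

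As with any quantization, some choices are involved. We extended the constraint surface to $\mathcal P$, used single-valued functions on $AdS^2/\pm$, and adopted the ordering (\ref{cas}). If $j$ is identified with $s$ instead of $\sqrt{s^2+1/4}$, the gap disappears. The derivations of (\ref{levels}), (\ref{hyper}), (\ref{prob}) and (\ref{leak}) then go through with $s=j$.

It remains open whether a comparable structure exists for several crossing shells, or with a cosmological constant, where the radial motion is no longer a conic section.

\begin{thebibliography}{99}

\bibitem{israel} W.~Israel, Nuovo Cim. B {\bf 44} (1966) 1.

\bibitem{kuchar} K.~V.~Kucha\v r, Phys. Rev. D {\bf 50} (1994) 3961.

\bibitem{aes} A.~A.~Andrianov, Y.~Elmahalawy, A.~N.~Starodubtsev, Teor. Mat. Fiz. {\bf 200} (2019) 399, arXiv:1812.11425.

\bibitem{mw} H.-J.~Matschull, M.~Welling, Class. Quantum Grav. {\bf 15} (1998) 2981.

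\bibitem{aes2} A.~A.~Andrianov, Y.~Elmahalawy, A.~N.~Starodubtsev, \emph{Cylindrically symmetric 2+1 gravity in terms of global variables: quantum dynamics}, arXiv:1912.11890.

\bibitem{aes3} A.~A.~Andrianov, A.~N.~Starodubtsev, Y.~Elmahalawy, \emph{Quantum analysis of BTZ black hole formation due to the collapse of a dust shell}, arXiv:2011.07971.

\bibitem{als} A.~A.~Andrianov, D.~A.~Lyozin, A.~N.~Starodubtsev, Zap. Nauchn. Sem. POMI {\bf 520} (2023) 5.

\bibitem{hkk} P.~H\'aj\'\i\v cek, B.~S.~Kay, K.~V.~Kucha\v r, Phys. Rev. D {\bf 46} (1992) 5439.

\bibitem{vaz} C.~Vaz, \emph{Quantum collapse of a thin shell revisited}, arXiv:2204.02435.

\bibitem{berezin} V.~A.~Berezin, Phys. Rev. D {\bf 55} (1997) 2139, arXiv:gr-qc/9602020.

\bibitem{dc} V.~I.~Dokuchaev, S.~V.~Chernov, \emph{The wave function of a gravitating shell}, arXiv:1010.0175.

\bibitem{hk} P.~H\'aj\'\i\v cek, C.~Kiefer, Int. J. Mod. Phys. D {\bf 10} (2001) 775.

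\bibitem{hajicek} P.~H\'aj\'\i\v cek, Phys. Rev. D {\bf 57} (1998) 936, arXiv:gr-qc/9708008.

\bibitem{bbn} V.~A.~Berezin, A.~M.~Boyarsky, A.~Yu.~Neronov, Phys. Rev. D {\bf 57} (1998) 1118, arXiv:gr-qc/9708060. Equation numbers refer to the arXiv version.

\bibitem{bbn2} V.~A.~Berezin, A.~M.~Boyarsky, A.~Yu.~Neronov, \emph{On the spectrum of relativistic Schroedinger equation in finite differences}, arXiv:gr-qc/9902028.

\bibitem{neronov} A.~Yu.~Neronov, Phys. Rev. D {\bf 59} (1999) 044023.

\bibitem{witten} E.~Witten, Phys. Rev. D {\bf 44} (1991) 314.

\bibitem{psh} K.~Peeters, C.~Schweigert, J.~W.~van Holten, \emph{Extended geometry of black holes}, arXiv:gr-qc/9407006.

\bibitem{abj} I.~J.~Araya, I.~Bars, A.~James, \emph{Journey beyond the Schwarzschild black hole singularity}, arXiv:1510.03396.

\bibitem{strichartz} R.~S.~Strichartz, J. Funct. Anal. {\bf 12} (1973) 341.

\bibitem{bek} J.~D.~Bekenstein, Phys. Rev. D {\bf 7} (1973) 2333.

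\bibitem{mukunda} N.~Mukunda, J. Math. Phys. {\bf 8} (1967) 2210.

\bibitem{marolf} D.~Marolf, \emph{Refined algebraic quantization: systems with a single constraint}, arXiv:gr-qc/9508015.

\bibitem{gr} I.~S.~Gradshteyn, I.~M.~Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\end{thebibliography}

\end{document}
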